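\documentclass[onecolumn,11pt]{article}
\usepackage[vmargin=2.7cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\la}{\bm{\lambda}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\m}{\bm{\mu}}
\newcommand{\pp}{\bm{p}}
\newcommand{\qq}{\bm{q}}
\newcommand{\pv}{\mathsf{v}}
\newcommand{\pe}{\mathsf{e}}

\begin{document}

\title{A Short Proof of the Isomorphy Theorem for Linear Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
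Conti and Boston proved that a reduced linear tail-biting trellis is determined, up to linear isomorphism, by the dimensions of its span subcodes and by the codes that these represent. We give a short, self-contained proof which consists of two basis exchanges. The first shows that a basis of cycles of least total span length factors the trellis into elementary trellises. The second is performed in two trellises at once, and makes the edge-labels of two such bases agree. The Factorization Theorem of Koetter and Vardy is proved along the way. As applications we obtain the existence of product bases and their characterization by total span length.
\end{abstract}

\section{Introduction}

A \textit{tail-biting trellis} represents a block code by the cycles of a layered graph on a circular time axis. Such a graph can be much smaller than any conventional trellis for the same code \cite{CFV}, but a code has many tail-biting trellises, even minimal ones \cite{KV}. One therefore needs to know how they are built and when two of them are the same.

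The first question was answered by the \textit{Factorization Theorem} of Koetter and Vardy \cite{KV2}: every reduced linear trellis is a product of elementary trellises. The second was answered by Conti and Boston \cite{CB}. For each span $\sss$ they considered the space $\SSS_{\sss}(T)$ of cycles of $T$ that vanish outside $\sss$, and the code $C_{\sss}(T)$ of their edge-label sequences. Their \textit{Isomorphy Theorem} \cite[Theorem 7]{CB} says that the numbers $\dim\SSS_{\sss}(T)$ and the codes $C_{\sss}(T)$ are a complete set of invariants. It is the basis of their classification of minimal linear trellises.

The proof in \cite{CB} has two stages. The first constructs a \textit{product basis}, that is, a basis of cycles adapted to all the spaces $\SSS_{\sss}(T)$, from a theorem on intersections of sums of these spaces. The second builds a compatible family of isomorphisms $\SSS_{\sss}(T)\to\SSS_{\sss}(T')$ by induction over the spans. At each span it glues the earlier maps, chooses an isomorphism of quotient spaces, lifts it, corrects the labels of the lift, and checks injectivity.

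Forney \cite{Fo2} simplified the first stage and extended it to finite abelian groups. His proof passes to the controllable subrealization, identifies the quotients of span subcodes (\textit{granules}) with the factors of a first-state chain, and concludes by a count based on a controllability test. He does not treat the Isomorphy Theorem, and we know of no other proof of the second stage.

In this paper each stage is replaced by an exchange of basis vectors. The resulting proof uses no quotient spaces, no controllability theory and no gluing of maps, and it quotes no result of trellis theory.

\subsection{Contents and contributions of the paper}

\begin{rmk}
All trellises in this paper are linear and reduced, as they are in the Isomorphy Theorem of \cite{CB}. The field is arbitrary, except in Corollary \ref{cor:nonlin}. Group trellises are not considered.
\end{rmk}

\noindent\textbf{Section \ref{sec:prelim}} (\textit{Preliminaries}): We recall the definitions of \cite{CB}. We regard a span as a set of coordinates, so that the order on spans is plain inclusion.

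\medskip
\noindent\textbf{Section \ref{sec:main}} (\textit{Shortest bases and linear trellis isomorphy}): This section contains the whole proof. It answers two questions.
\begin{enumerate}
\item Why does a basis of cycles of least total span length factor the trellis? A linear relation among its vertices could be cut into two short cycles, and one of these would shorten the basis (Lemma \ref{lem:cut}).
\item Why can two such bases be given the same edge-labels? For each pair of corresponding cycles, one of three explicit replacements does it, and no other cycle is touched (Theorem \ref{thm:iso}).
\end{enumerate}

Bases of least span length are classical for conventional trellises \cite{KsSo,Mc}. We take their name, and the idea of exchanging the longest vector in a relation, from Forney's account \cite{Fo1}. For tail-biting trellises, \cite[Theorem 6]{CB} states that they are exactly the product bases. The proof is omitted there as too technical, with a reference to Conti's thesis \cite{C}. We have seen neither that proof nor the unpublished proof of the Factorization Theorem by Gluesing-Luerssen mentioned in \cite{CB}. Chu, Kaji and Kang \cite{CKK} recently decomposed zigzag persistence modules on a path by a related principle: they minimize the total length of a cover by intervals, cutting and regluing its members at a vertex where they are dependent. Our contribution is the short argument on the circle in Lemma \ref{lem:cut}, and the simultaneous exchange in Theorem \ref{thm:iso}.

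\medskip
\noindent\textbf{Section \ref{sec:appl}} (\textit{Applications}): We deduce the results of \cite{CB} on product bases, including the one whose proof is omitted there, and the version of the Isomorphy Theorem for nonlinear isomorphisms. The main proof does not depend on this section.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics on trellises}

Fix a field $\FF$ and an integer $n\geq1$. A \textit{linear trellis} $T$ of length $n$ consists of finite-dimensional $\FF$-vector spaces $V_{j}$ of \textit{vertices} and subspaces
$$E_{j}\leq V_{j}\times\FF\times V_{j+1}$$
of \textit{edges}, for $j\in\ZZ_{n}$. The middle entry of an edge is its \textit{label}. A \textit{path} from time $j$ to time $j+m$ is a sequence $v_{j}\alpha_{j}v_{j+1}\ldots\alpha_{j+m-1}v_{j+m}$ with $(v_{h},\alpha_{h},v_{h+1})\in E_{h}$ for $j\le h<j+m$, where the indices of the spaces are read modulo $n$. The paths between two given times form a vector space under entrywise operations.

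A \textit{cycle} is a sequence $\la=v_{0}\alpha_{0}\ldots v_{n-1}\alpha_{n-1}$ with $(v_{j},\alpha_{j},v_{j+1})\in E_{j}$ for all $j\in\ZZ_{n}$. For any $j$, a cycle is the same thing as a path from time $j$ to time $j+n$ whose first and last vertices are equal. We write
$$\nu_{j}(\la):=v_{j},\qquad L(\la):=\alpha_{0}\ldots\alpha_{n-1}\in\FF^{n}.$$
The vector space of all cycles is the \textit{label code} $\SSS(T)$. The trellis is \textit{reduced} if every vertex and every edge lies on a cycle.

An \textit{isomorphism} $T\to T'$ is a family of bijections $f_{j}:V_{j}\to V'_{j}$ such that
$$(v,\alpha,w)\in E_{j}\iff(f_{j}(v),\alpha,f_{j+1}(w))\in E'_{j}.$$
If the $f_{j}$ can be chosen linear, then $T$ and $T'$ are \textit{linearly isomorphic}, written $T\simeq T'$.

\subsection{Spans and span subcodes}

A cycle has $2n$ entries. We name their positions $\pv_{0},\pe_{0},\ldots,\pv_{n-1},\pe_{n-1}$ and place them in this order around a circle: $\pv_{j}$ holds the vertex $v_{j}$, and $\pe_{j}$ holds the label $\alpha_{j}$. For $a\in\ZZ_{n}$ and $0\leq l\leq n-1$, the \textit{span} $(a,l)$ of \textit{length} $l$ is the arc
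$$(a,l):=\{\pe_{a},\pv_{a+1},\pe_{a+1},\ldots,\pv_{a+l},\pe_{a+l}\}.$$
There are two more spans: the empty set, of length $-1$, and the whole circle, which has length $n$ and is denoted by $\ZZ_{n}$. We write $\ell(\sss)$ for the length of $\sss$. Note that a span of positive length is the set of its vertex positions together with their neighbours.

We say that $\sss$ is a \textit{span of} the cycle $\la$ if all entries of $\la$ outside $\sss$ are zero. For example, $(j,n-1)$ is a span of $\la$ exactly when $\nu_{j}(\la)=0$. The \textit{span subcodes} of $T$ and the codes they represent are
$$\SSS_{\sss}(T):=\{\la\in\SSS(T)\mid \sss\text{ is a span of }\la\},\qquad C_{\sss}(T):=L(\SSS_{\sss}(T)).$$
These are the spaces defined in \cite[Subsection 3.1]{CB}.

\subsection{Products of elementary trellises}\label{sec:product}

Let $\sss_{1},\ldots,\sss_{r}$ be nonempty spans, and let $\al^{1},\ldots,\al^{r}\in\FF^{n}$ satisfy $\alpha^{i}_{j}=0$ whenever $\pe_{j}\notin\sss_{i}$. Put
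$$I_{j}:=\{i\mid\pv_{j}\in\sss_{i}\}.$$
Let $u^{i}_{j}\in\FF^{I_{j}}$ be the unit vector indexed by $i$ if $i\in I_{j}$, and zero otherwise. The trellis $\otimes_{i=1}^{r}\al^{i}|\sss_{i}$ is given by
\begin{equation}\label{eq:product}
V_{j}=\FF^{I_{j}},\qquad E_{j}=\big\langle(u^{i}_{j},\alpha^{i}_{j},u^{i}_{j+1})\;\big|\;i=1,\ldots,r\big\rangle.
\end{equation}
For $r=1$ this is the \textit{elementary trellis} $\al^{1}|\sss_{1}$. In general it is the usual \textit{trellis product} of the $\al^{i}|\sss_{i}$, in which vertex spaces are multiplied and labels are added.

\section{Shortest bases and linear trellis isomorphy}\label{sec:main}

\subsection{Shortest bases and elementary trellis factorizations}

A \textit{marked basis} of $T$ is a list $(\la^{1},\sss_{1}),\ldots,(\la^{r},\sss_{r})$ in which the $\la^{i}$ form a basis of $\SSS(T)$ and $\sss_{i}$ is a span of $\la^{i}$. Any basis can be marked, since $\ZZ_{n}$ is a span of every cycle. A marked basis that minimizes the nonnegative integer $\sum_{i}\ell(\sss_{i})$ is called a \textit{shortest basis}. We write $x_{k}(\m)$ for the coefficient of $\la^{k}$ in the expansion of a cycle $\m$, and we define $I_{j}$ as in Subsection \ref{sec:product}.

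\begin{obs}\label{obs:exch}
If $\sss$ is a span of $\m$ and $x_{k}(\m)\neq0$, then replacing $(\la^{k},\sss_{k})$ by $(\m,\sss)$ gives another marked basis. Hence, for a shortest basis, $x_{k}$ vanishes on every cycle that has a span of length less than $\ell(\sss_{k})$.
\end{obs}

The next lemma is the one place where we need to follow paths in the trellis.

\begin{lem}\label{lem:cut}
For a shortest basis and any $j\in\ZZ_{n}$, the vertices $\nu_{j}(\la^{i})$, $i\in I_{j}$, form a basis of $V_{j}$.
\end{lem}
\begin{proof}
They generate $V_{j}$, because every vertex lies on a cycle and $\nu_{j}(\la^{i})=0$ for $i\notin I_{j}$. Suppose that they are dependent. Then there is a cycle
$$\m=\sum_{i\in I}c_{i}\la^{i}\quad\text{with}\quad\nu_{j}(\m)=0,$$
where $\emptyset\neq I\subseteq I_{j}$ and all $c_{i}\neq0$. Choose $k\in I$ for which $l:=\ell(\sss_{k})\geq1$ is largest. We show that $\m$ is a sum of cycles that have spans of length $l-1$. Observation \ref{obs:exch} then gives $c_{k}=x_{k}(\m)=0$, a contradiction.

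If $l=n$, then $(j,n-1)$ is such a span of $\m$ itself. Let $l<n$, and read each $\la^{i}$, $i\in I$, as a path from time $j$ to time $j+n$. Write $\sss_{i}=(a_{i},l_{i})$ with integers $a_{i}<j\leq a_{i}+l_{i}$. The path $\la^{i}$ is zero from the vertex at time $a_{i}+l_{i}+1$ to the vertex at time $a_{i}+n$, a stretch that contains at least one vertex. Cutting it there gives
$$\la^{i}=\pp^{i}+\qq^{i},$$
where the path $\pp^{i}$ follows $\la^{i}$ up to this stretch and is zero afterwards, and the path $\qq^{i}$ is zero up to this stretch and follows $\la^{i}$ afterwards.

Put $\pp:=\sum_{i\in I}c_{i}\pp^{i}$ and $\qq:=\sum_{i\in I}c_{i}\qq^{i}$. The path $\pp$ starts at $\nu_{j}(\m)=0$, and it is zero from time $j+l$ on, since $a_{i}+l_{i}+1\leq j+l$. The path $\qq$ ends at $\nu_{j}(\m)=0$, and it is zero up to time $j+n-l$, since $a_{i}\geq j-l$. So $\pp$ and $\qq$ are cycles, with spans $(j,l-1)$ and $(j-l,l-1)$, and $\m=\pp+\qq$.
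\end{proof}

\begin{ex}
Take $\FF=\FF_{2}$, $n=4$, $V_{0}=0$ and $V_{1}=V_{2}=V_{3}=\FF_{2}$, with all possible edges of label $0$. Write a cycle as $v_{1}v_{2}v_{3}$. The basis $110$, $011$, $010$ has a relation at time $2$, given by $\m=110+011=101$. Exchanging $\m$ into the basis would not shorten it, as every span of $\m$ has length at least $3$. The cut gives $\pp=001$ and $\qq=100$, which have spans of length $1$, and $\qq$ can replace $110$.
\end{ex}

\begin{thm}[Factorization Theorem \cite{KV2}]\label{thm:fact}
If $(\la^{i},\sss_{i})_{i=1}^{r}$ is any shortest basis of $T$, then
$$T\simeq\otimes_{i=1}^{r}L(\la^{i})|\sss_{i}.$$
\end{thm}
\begin{proof}
Identify $V_{j}$ with $\FF^{I_{j}}$ through the basis of Lemma \ref{lem:cut}, so that $\nu_{j}(\la^{i})=u^{i}_{j}$ for all $i$. Every edge lies on a cycle, so $E_{j}$ is generated by the edges of $\la^{1},\ldots,\la^{r}$ at time $j$. This is \eqref{eq:product}.
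\end{proof}

\subsection{Span subcodes in a shortest basis}

The same lemma describes all the span subcodes.

\begin{lem}\label{lem:sub}
For a shortest basis and any span $\sss$, the cycles $\la^{i}$ with $\sss_{i}\subseteq\sss$ form a basis of $\SSS_{\sss}(T)$.
\end{lem}
\begin{proof}
These cycles are independent and lie in $\SSS_{\sss}(T)$. Let $\m=\sum_{i}c_{i}\la^{i}\in\SSS_{\sss}(T)$. We must show that $c_{i}\neq0$ implies $\sss_{i}\subseteq\sss$.

Suppose that $c_{i}\neq0$ and $\ell(\sss_{i})>0$. By Lemma \ref{lem:cut}, $\m$ is nonzero at every vertex position of $\sss_{i}$. So $\sss$ contains these positions, hence also their neighbours, and $\sss_{i}\subseteq\sss$. Subtracting all such terms from $\m$ leaves an element of $\SSS_{\sss}(T)$ that involves only cycles $\la^{i}$ with $\ell(\sss_{i})=0$. Each of these has a single nonzero entry, and by independence no two have it in the same position. They cannot cancel, so again $c_{i}\neq0$ implies $\sss_{i}\subseteq\sss$.
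\end{proof}

\subsection{Characterization of linear trellis isomorphy}

By Theorem \ref{thm:fact}, two trellises are linearly isomorphic as soon as they have shortest bases with the same spans and the same labels. The dimensions of the span subcodes will match the spans, and a second exchange will match the labels.

\begin{thm}[Isomorphy Theorem \cite{CB}]\label{thm:iso}
Let $T$ and $T'$ be reduced linear trellises of the same length. Then $T\simeq T'$ if and only if, for every span $\sss$,
$$\dim\SSS_{\sss}(T)=\dim\SSS_{\sss}(T')\qquad\text{and}\qquad C_{\sss}(T)=C_{\sss}(T').$$
\end{thm}
\begin{proof}
A linear isomorphism induces a linear bijection of cycles that preserves labels and zero entries. This gives the ``only if'' part.

Conversely, assume the equalities and take shortest bases of $T$ and $T'$. Let $m(\sss)$ be the number of times that $\sss$ occurs in the first one. By Lemma \ref{lem:sub},
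$$m(\sss)=\dim\SSS_{\sss}(T)-\sum_{\ttt\subsetneq\sss}m(\ttt).$$
As in \cite[Subsection 4.1]{CB}, this recursion determines $m$ from the dimensions. So the two bases have the same spans with the same multiplicities, and we may write them as $(\la^{i},\sss_{i})_{i=1}^{r}$ and $(\la'^{i},\sss_{i})_{i=1}^{r}$.

Fix $k$, and let $x_{k}$ and $x'_{k}$ be the $k$-th coefficient maps of the two bases. Since $C_{\sss_{k}}(T)=C_{\sss_{k}}(T')$, there are $\m\in\SSS_{\sss_{k}}(T)$ and $\m'\in\SSS_{\sss_{k}}(T')$ with
$$L(\m)=L(\la'^{k}),\qquad L(\m')=L(\la^{k}).$$
Replace the pair $(\la^{k},\la'^{k})$ by
$$
\begin{cases}
(\m,\ \la'^{k})&\text{if }x_{k}(\m)\neq0,\\
(\la^{k},\ \m')&\text{if }x_{k}(\m)=0\text{ and }x'_{k}(\m')\neq0,\\
(\la^{k}+\m,\ \la'^{k}+\m')&\text{if }x_{k}(\m)=x'_{k}(\m')=0.
\end{cases}
$$
In each case the two new cycles have the same labels, both have $\sss_{k}$ as a span, and both have a nonzero $k$-th coefficient. By Observation \ref{obs:exch} we still have two marked bases. Their spans are unchanged, so they are still shortest.

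This step changes no cycle of index other than $k$. After performing it for $k=1,\ldots,r$ in turn, we therefore have $L(\la^{i})=L(\la'^{i})$ for all $i$. Theorem \ref{thm:fact} now gives
$$T\simeq\otimes_{i=1}^{r}L(\la^{i})|\sss_{i}=\otimes_{i=1}^{r}L(\la'^{i})|\sss_{i}\simeq T'.\qedhere$$
\end{proof}

\begin{rmk}
The three cases are those in the familiar proof that a vector space is not the union of two proper subspaces. Here the space consists of the equally labeled pairs in $\SSS_{\sss_{k}}(T)\times\SSS_{\sss_{k}}(T')$, and the subspaces are the kernels of $x_{k}$ and $x'_{k}$. The indices can be treated in any order because we allow both bases to move.
\end{rmk}

\section{Applications: product bases and nonlinear isomorphisms}\label{sec:appl}

\subsection{Product bases}

A basis $\BB$ of $\SSS(T)$ is a \textit{product basis} if $\BB\cap\SSS_{\sss}(T)$ generates $\SSS_{\sss}(T)$ for every span $\sss$. Put $\SSS_{<\sss}(T):=\sum_{\ttt\subsetneq\sss}\SSS_{\ttt}(T)$, and let $\ell(\la)$ be the least length of a span of the cycle $\la$. The two parts of the next corollary are Theorems 3 and 6 of \cite{CB}. The first is the linear case of the unique factorization theorem of \cite{Fo2}.

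\begin{cor}\label{cor:prod}
Let $T$ be a reduced linear trellis.
\begin{enumerate}
\item For each span $\sss$, let $\BB_{\sss}\subseteq\SSS_{\sss}(T)$ be a lift of a basis of $\SSS_{\sss}(T)/\SSS_{<\sss}(T)$. Then the sets $\BB_{\sss}$ are disjoint and their union is a product basis.
\item A basis $\BB$ of $\SSS(T)$ is a product basis if and only if it minimizes $\sum_{\la\in\BB}\ell(\la)$.
\end{enumerate}
\end{cor}
\begin{proof}
1) By induction on $\sss$, the sets $\BB_{\ttt}$ with $\ttt\subseteq\sss$ generate $\SSS_{\sss}(T)$. By Lemma \ref{lem:sub}, $|\BB_{\sss}|$ is the number of times that $\sss$ occurs in a shortest basis. So $\sum_{\sss}|\BB_{\sss}|=\dim\SSS(T)$, and the $\BB_{\sss}$ are disjoint and together form a basis.

2) A minimizing basis, marked with spans of least length, is a shortest basis. By Lemma \ref{lem:sub} it is a product basis. Conversely, let $W_{l}$ be the sum of the span subcodes with spans of length at most $l$. Any basis has at most $\dim W_{l}$ elements with $\ell(\la)\leq l$. A product basis has exactly that many, since those elements generate $W_{l}$. It therefore minimizes the number of elements with $\ell(\la)>l$ for each $l\geq0$, and the sum of these numbers over $l$ is $\sum_{\la\in\BB}\ell(\la)$.
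\end{proof}

\subsection{Nonlinear isomorphisms}

Over the finite fields considered in \cite{CB}, Theorem \ref{thm:iso} also holds for isomorphisms that are not assumed linear. For completeness we include the deduction, which is that of \cite[Theorem 8]{CB}.

\begin{cor}\label{cor:nonlin}
Over a finite field, isomorphic reduced linear trellises are linearly isomorphic.
\end{cor}
\begin{proof}
Let $F:\SSS(T)\to\SSS(T')$ be the bijection induced by an isomorphism $(f_{j})$. Put $\bm{z}:=F^{-1}(\bm{0})$, so that $L(\bm{z})=\bm{0}$ and $f_{j}(\nu_{j}(\bm{z}))=0$. The bijection $G(\la):=F(\bm{z}+\la)$ preserves labels. Since $f_{j}$ is injective, $\nu_{j}(G(\la))=0$ if and only if $\nu_{j}(\la)=0$. Hence $G$ maps $\SSS_{\sss}(T)$ onto $\SSS_{\sss}(T')$ for every span $\sss$. These two spaces thus represent the same code. They also have the same finite cardinality, and so the same dimension. Theorem \ref{thm:iso} applies.
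\end{proof}

\end{document}
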